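\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\be}{{\bf e}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\zero}{{\bf 0}}

\title{Vectors in a Box: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that two or more vectors lie in $[-1,1]^d$, and so does their sum.
Let $\tau(d)$ be the least integer such that one can always select between
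$2$ and $\tau(d)$ of them with sum in $[-1,1]^d$. Buchin, Matou\v{s}ek, Moser,
and P\'alv\"olgyi proved that $\tau(d)<4(2d)^d$, using the Steinitz lemma, and
that $\tau(d)\ge(cd)^{d/2}$ if $d$ is a power of~$2$, using the
ill-conditioned matrices of Alon and V\~u.

We prove both bounds from scratch, for every $d$, in about half a page each.
The main simplification is in the lower bound, where a merging argument and a
volume estimate replace the special matrices. A separate elementary argument
gives the matching bound $\tau(d)\le(Cd)^{d/2}$.
\end{abstract}

\section{Introduction}

Let $B:=[-1,1]^d$ be \emph{the box}. For vectors $\bv_1,\ldots,\bv_t$ and a set
$S\subseteq[t]=\{1,\ldots,t\}$, we write $\bv(S):=\sum_{i\in S}\bv_i$. We study
the least integer $\tau(d)$ for which the following holds:
\begin{quote}
If $t\ge2$, $\bv_1,\ldots,\bv_t\in B$, and $\bv([t])\in B$, then $\bv(S)\in B$
for some $S\subseteq[t]$ with $2\le|S|\le\tau(d)$.
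\end{quote}
Equivalently, $\tau(d)$ is the largest length of such a sequence that is
\emph{minimal}, meaning that $\bv(S)\notin B$ whenever $2\le|S|<t$.
For example, $\tau(1)=2$: two numbers of opposite signs will do, and if there
are no such numbers, then any two will do.

This quantity comes from the work of Dash, Fukasawa, and G\"unl\"uk \cite{DFG}
on integer programming, where it bounds the number of terms needed in certain
subadditivity constraints. They asked if it is always finite. The main result
of Buchin, Matou\v{s}ek, Moser, and P\'alv\"olgyi
\cite[Theorems~1.1 and~1.2]{BMMP} is that $\tau(d)<4(2d)^d$ for all $d$, while
$\tau(d)\ge(cd)^{d/2}$ for a constant $c>0$ and all powers $d$ of~$2$. We prove
both parts in a slightly stronger form.

\begin{theorem}\label{t:ub}
For every $d\ge1$, $\ \tau(d)\le2(2d+1)^d<4(2d)^d$.
\end{theorem}

The proof is in Section~\ref{s:ub}. Its two ideas are known: the deletion step
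from Grinberg and Sevastyanov's proof of the Steinitz lemma \cite{GS}, and the
pigeonhole argument of \cite{BMMP}. Here we only shorten the route. We apply
the deletion step to the given vectors themselves, so there is no auxiliary
vector making the sum zero and no case distinction according to its position.

\begin{theorem}\label{t:lb}
For every $d\ge1$ and every $d\times d$ matrix $A$ with entries in $[-1,1]$,
$$
\tau(d)\ge\frac{|\det A|}{e\,d^2\,2^d}.
$$
In particular, $\tau(d)\ge(cd)^{d/2}$ for all $d$, with $c=1/(64e)$.
\end{theorem}

The proof is in Section~\ref{s:lb}. As in \cite{BMMP}, we use sequences made of
the columns of $A$ and one further vector. However, we neither design $A$ nor
specify the further vector. We show that if $\tau(d)$ were small, then the
possible choices of that vector would be covered by too few sets of small
volume.

Buchin et al.\ conjectured that their lower bound is roughly the truth. This
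is indeed so:

\begin{theorem}\label{t:sharp}
There is a constant $C$ such that $\tau(d)\le(Cd)^{d/2}$ for every $d\ge1$.
\end{theorem}

This bound also follows from the Euclidean Steinitz theorem announced in
\cite{OAI}, by the counting argument that Kuhlmann, Oertel, and Wengiel
\cite{KOW} give for integer vectors. In Section~\ref{s:sharp} we observe that
an easy mean-square estimate is enough. That section is not needed for
Theorems~\ref{t:ub} and~\ref{t:lb}.

\heading{Earlier lower bounds. }
The previous constructions known to us start from a matrix with small entries
whose columns have only huge integer dependencies. A large determinant does
not guarantee this, since the maximal minors may have a large common divisor.
Buchin et al.\ use a matrix of Alon and V\~u \cite{AV}, which builds on work of
H{\aa}stad \cite{Has}, and they need the sizes and signs of a whole row of its
inverse. Han \cite[Section~8.1]{Han} obtains long minimal sequences, even of
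$\pm1$ vectors and in all large dimensions, starting from another explicit
matrix assembled from Hadamard blocks. For the related problem of exact zero
sums, Kuhlmann et al.\ \cite{KOW} perturb a Hadamard matrix at random and
control the common divisor by a variant of a surjectivity theorem of Nguyen
and Wood. Our proof uses nothing about the matrix except the size of its
determinant.

\section{The Upper Bound}\label{s:ub}

\heading{Proof of Theorem~\ref{t:ub}. }
Let $\bv_1,\ldots,\bv_t\in B$, $t\ge2$, have sum in $B$. After reflecting some
coordinates, we may assume that the sum lies in $Q:=[0,1]^d$. Let us call
$R\subseteq[t]$ \emph{good} if there are weights $x_i\in[0,1]$, $i\in R$, with
$$
\sum_{i\in R}x_i\bv_i\in Q\qquad\mbox{and}\qquad\sum_{i\in R}(1-x_i)\le d.
$$
The set $[t]$ is good (take all weights $1$), and every good $R$ satisfies
$\bv(R)\in Q+dB=[-d,d+1]^d$.

We claim that \emph{every nonempty good set $R$ stays good after deleting a
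suitable element.} Sets of size at most $d$ are good (take all weights $0$), so
let $|R|>d$. Scaling the weights down keeps $\sum x_i\bv_i$ in $Q$, and so we
can arrange that $\sum(1-x_i)=d+1$. If $d+2$ of the weights lie strictly
between $0$ and $1$, the corresponding vectors $(\bv_i,1)\in\R^{d+1}$ are
linearly dependent. We shift these weights along the dependency until one of
them reaches $0$ or $1$; this changes neither $\sum x_i\bv_i$ nor $\sum x_i$.
By repeating this, we reach weights of which at most $d+1$ are fractional.
These contribute less than $d+1$ to $\sum(1-x_i)$, and so $x_j=0$ for some $j$.
The other weights show that $R\setminus\{j\}$ is good, as claimed.

Let $M:=(2d+1)^d$. If $t\le2M$, we take $S=[t]$. Otherwise, the claim gives
good sets $[t]=R_0\supset R_1\supset\cdots\supset R_{2M}$ with $|R_k|=t-k$.
The cube $[-d,d+1]^d$ is a union of $M$ cubes of side $1$, and one of these
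contains $\bv(R_k)$ for three values of $k$. If $a$ is the smallest and $b$ the
largest of the three, then $S:=R_a\setminus R_b$ satisfies $2\le|S|\le2M$ and
$\bv(S)=\bv(R_a)-\bv(R_b)\in B$. Hence
$\tau(d)\le2M\le2\sqrt e\,(2d)^d<4(2d)^d$.
\proofend

\section{The Lower Bound}\label{s:lb}

We write $\tau=\tau(d)$. The definition of $\tau$ gives a subsequence that is
not too long. By applying it to sums of blocks, we can also make sure that the
subsequence is not too short.

\begin{lemma}\label{l:merge}
Let $\bv_1,\ldots,\bv_t\in B$ have sum in $B$, let $m\ge1$ be an integer, and
let more than $m$ of the indices be marked. Then there is a set $S$ with
$\bv(S)\in B$ whose number $k$ of marked indices satisfies $m<k\le m\tau$.
\end{lemma}

\heading{Proof. }
We partition $[t]$ into as few blocks as possible so that each block has sum in
$B$ and at most $m$ marked indices (the partition into singletons qualifies).
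There are at least two blocks, and their sums add up to a vector in $B$. So the
union $S$ of some $r$ blocks, $2\le r\le\tau$, has sum in $B$. It contains at
most $m\tau$ marked indices. It contains more than $m$, for otherwise we could
merge these $r$ blocks into one.
\proofend

The lemma turns a bound on $\tau$ into a statement on simultaneous Diophantine
approximation. We test that statement by the standard volume argument of that
subject (as in the easy half of Khintchine's theorem; see \cite{Cas}).

\heading{Proof of Theorem~\ref{t:lb}. }
We may assume that $A$ is nonsingular. Let $\bx$ be a rational point of the
cube $X:=[0,1/d]^d$; then $\bw:=-A\bx$ lies in $B$. We choose an integer
$q>d^2$ with $q\bx\in\Z^d$, and we form a sequence from $q$ marked copies of
$\bw$ and $qx_j$ unmarked copies of the $j$th column of $A$, $j=1,\ldots,d$.
Its sum is $\zero$. Lemma~\ref{l:merge} with $m=d^2$ yields an integer $k$ with
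$d^2<k\le d^2\tau$ and a vector $\bz\in\Z^d$ with $A\bz-kA\bx\in B$. Thus,
$$
k\bx\in E:=\Z^d+A^{-1}B.
$$
So the finitely many closed sets $X_k:=\{\bx\in X:k\bx\in E\}$,
$d^2<k\le d^2\tau$, cover the rational points of $X$, and hence all of $X$.

The part of $E$ in any cell of the integer grid has volume at most
$\delta:=\vol(A^{-1}B)=2^d/|\det A|$. The set $kX_k=E\cap[0,k/d]^d$ is covered
by $\lceil k/d\rceil^d$ cells, and so for $k>d^2$ we get
$$
\frac{\vol X_k}{\vol X}\le\frac{\lceil k/d\rceil^d\,\delta}{(k/d)^d}
\le\Bigl(1+\frac dk\Bigr)^d\delta\le e\delta.
$$
Summing over $k$ gives $1\le d^2\tau\cdot e\delta$, which is the first
assertion.

For the second one, we recall a classical observation (see Tur\'an \cite{Tur}).
If the entries of $A$ are independent uniform signs, then the $d!$ terms in the
expansion of $\det A$ are orthonormal random variables, and so the expectation
of $(\det A)^2$ is $d!$. Thus, some $A$ has
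$|\det A|\ge\sqrt{d!}\ge(d/e)^{d/2}$. Since $ed^2\le4^d$, we obtain
$\tau\ge(d/e)^{d/2}8^{-d}=(d/(64e))^{d/2}$.
\proofend

\section{A Matching Upper Bound}\label{s:sharp}

The pigeonhole argument works even if only half of the partial sums lie in a
small region. So it suffices to bound their Euclidean norms $|\cdot|$ on
average. We first do this for signed sums.

\begin{lemma}\label{l:signs}
For all $\bu_1,\ldots,\bu_n\in\R^d$ with $|\bu_i|\le1$, there are signs
$\eps_i\in\{-1,1\}$ such that
$\sum_{k=1}^n\bigl|\sum_{i\le k}\eps_i\bu_i\bigr|^2\le4dn$.
\end{lemma}

Up to the constant, this follows from known subgaussian bounds for signed
partial sums \cite{KRR,AA}. Our proof uses the floating variables of B\'ar\'any
and Grinberg \cite{BaGr}. It is a deterministic second-moment version of the
method of Bansal and Garg \cite{BaGa}, with the direction chosen by an
eigenvalue argument, as in Larsen \cite{Lar}.

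\heading{Proof. }
For $\bx\in[-1,1]^m$, $0\le m\le n$, let
$$
\Phi_m(\bx):=\sum_{k=1}^m\biggl(\Bigl|\sum_{i\le k}x_i\bu_i\Bigr|^2
+2\sum_{i\le k}(1-x_i^2)\biggr).
$$
Up to an additive constant, $\Phi_m=f-2g$, where
$f(\bx):=\sum_{k\le m}|\sum_{i\le k}x_i\bu_i|^2$ and
$g(\bx):=\sum_{i\le m}(m-i+1)x_i^2$. On the standard basis vectors we have
$f(\be_i)\le g(\be_i)$.

By induction on $m$, starting with $m=0$, we find $\bx\in[-1,1]^m$ such that
$\sum_{i\le m}x_i\bu_i=\zero$, $\Phi_m(\bx)\le4dm$, and the set
$F:=\{i:|x_i|<1\}$ has fewer than $2d$ elements. Given such a point for $m-1$,
we append $x_m=0$. The new term of $\Phi_m$ is at most $4d$, so we are done
unless now $|F|=2d$.

In that case, we restrict the quadratic forms $f$ and $g$ to $\R^F$. The
eigenvalues of $f$ relative to $g$ are nonnegative, and their sum is
$\sum_{i\in F}f(\be_i)/g(\be_i)\le2d$. Hence fewer than $d$ of them exceed $2$,
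and $f\le2g$ holds on a subspace of dimension greater than $d$. This subspace
contains some $\by\ne\zero$ with $\sum y_i\bu_i=\zero$. The function $\Phi_m$
is concave on the segment $(\bx+\R\by)\cap[-1,1]^m$, and so its value at one of
the endpoints is at most $\Phi_m(\bx)$. Moving to that endpoint makes $F$
smaller and completes the induction step.

Finally, $\Phi_n$ is concave in each variable separately, so we can round the
remaining coordinates to $\pm1$, one at a time, without increasing it.
\proofend

\heading{Proof of Theorem~\ref{t:sharp}. }
We take a minimal sequence of length $t$ and append the negative of its sum.
We order the resulting $n=t+1$ vectors as $\bu_1,\ldots,\bu_n$ so that
$T:=\sum_{k=1}^n|\bs_k|^2$ is as small as possible, where
$\bs_k:=\bu_1+\cdots+\bu_k$. Since $|\bu_i|\le\sqrt d$, Lemma~\ref{l:signs}
gives signs such that the sums $\br_k:=\sum_{i\le k}\eps_i\bu_i$ satisfy
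$\sum_k|\br_k|^2\le4d^2n$.

Now we use a rearrangement due to Chobanyan \cite{Cho}: we list the vectors
with sign $+1$ in their order, and then those with sign $-1$ in reverse order.
If $\eps_k=1$, the new partial sum ending with $\bu_k$ is $(\br_k+\bs_k)/2$.
If $\eps_k=-1$, the one ending just before $\bu_k$ is $(\br_k-\bs_k)/2$,
because the total is $\zero$. This accounts for all new partial sums, except
possibly for the last one, which is $\zero$. By the choice of the ordering,
$T\le\frac12\sum_k(|\br_k|^2+|\bs_k|^2)$, and so $T\le4d^2n\le8d^2t$.

Hence at least half of $\bs_1,\ldots,\bs_t$ have norm at most $4d$. The cells
of the integer grid that contain them lie in the ball of radius $5d$ about
$\zero$, whose volume is at most $(2\pi e/d)^{d/2}(5d)^d=(50\pi ed)^{d/2}$.

No cell contains $\bs_k$ for five values $k\in[t]$. Indeed, let $\bu_\ell$ be
the appended vector. Three of the five values would satisfy $k<\ell$, or three
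would satisfy $k\ge\ell$. If $a$ and $b$ are the smallest and the largest of
these three, then $\bu_{a+1},\ldots,\bu_b$ are between $2$ and $t-1$ of the
original vectors, and their sum is in $B$. This contradicts minimality.
Therefore, $t\le8(50\pi ed)^{d/2}$.
\proofend

\section{Conclusion}

The ratio $\tau(d)^{2/d}/d$ stays between two positive constants. We do not
know whether it converges.

The proof of Theorem~\ref{t:lb} works for every convex body $K$ symmetric about
$\zero$ in place of the box. It gives the lower bound
$|\det A|/(ed^2\vol K)$ for every matrix $A$ with columns in $K$. For the unit
ball of the $\ell_1$ norm and the identity matrix, this is $d!/(ed^22^d)$, so
Theorem~\ref{t:sharp} does not extend to all norms.

The volume argument needs the vector $\bw$ to vary continuously. Thus, it does
not give the additional result of \cite{BMMP} on sequences of $\pm1$ vectors,
and it would be interesting to find an equally short proof in that setting.

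\end{document}
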